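# On the Minimum Points of Capillary Surfaces over Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A capillary surface over a convex planar domain has a single minimum point. The same holds in every dimension when the contact angle is zero, because the surface is then convex. We show that uniqueness fails outside these two situations. For every $N\ge3$, every contact angle $\gamma\in(0,\pi/2)$ and every gravity constant $\kappa\ge0$, we construct smooth, uniformly convex domains in $\mathbb R^N$ over which the capillary surface has arbitrarily many local minima. In fact, after rescaling, the height can approximate an arbitrary function of $N-2$ variables. It follows that sublevel sets can carry the homology of any smooth compact region of $\mathbb R^{N-2}$, and that even the absolute minimum need not be unique. The proof writes a prescribed mean curvature as a difference of convex functions, and realizes the two terms by moving the sides and cutting the corners of a polygonal section.

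**Keywords:** Capillary surface · Mean curvature operator · Convex domain · Critical points · Difference of convex functions

## 1 Introduction

The equilibrium of a liquid in a vertical tube is described by a quasilinear elliptic problem. The mean curvature of the free surface is an affine function of its height, and the surface meets the wall at a fixed angle $\gamma$; see [7] for the general theory. A basic question is how much of the geometry of the cross section is inherited by the solution. Here we consider convex sections, and ask whether the surface can have more than one minimum point.

For $\gamma=0$ the solution is convex. This was proved by Chen and Huang [3] for planar domains without gravity, and by Korevaar [13] in every dimension under positive gravity. For other contact angles convexity may fail [13]. Nevertheless, Chen [2] showed that the minimum point over a convex planar domain is unique (see also [12]).

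Analogous planar results were obtained by Sakaguchi [16] and by De Regibus and Grossi [6] for semilinear equations, and by Deng, Liu and Tian [5] for the constant mean curvature equation with Neumann or Robin conditions. These proofs count nodal arcs, which is a two-dimensional argument. In higher dimensions, [5] treats domains of revolution by reducing them to the plane. As far as we know, the question has remained open for capillary surfaces over general convex domains in every dimension $N\ge3$.

The closest negative results that we know concern either the convexity of level sets or non-convex domains. Non-convex level sets over convex domains were found by Wang [20] for constant mean curvature graphs, by Hamel, Nadirashvili and Sire [11] for semilinear Dirichlet problems, and by Andrews, Clutterbuck and Hauer [1] for Robin ground states. Gladiali and Grossi [10] obtained many critical points on elongated domains which are nearly, but not exactly, convex.

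We answer the question in the negative for all $N\ge3$, all $\gamma\in(0,\pi/2)$ and all $\kappa\ge 0$. Like [10, 11], we work with elongated domains. We also rely on two known observations:

- Over a polygon circumscribed about a circle, the zero gravity problem is solved by a spherical cap, provided that the corners are not too sharp. This goes back to Concus and Finn [4, 7]. Circumscribed bodies also play a central role in [1].
- The ratio of perimeter to area is not monotone under inclusion of convex sets: a contraction raises it, whereas cutting off a corner lowers it. Finn and Kosmodem'yanskii [8] used this lack of monotonicity to compare the heights in different tubes.

Our contribution is to let both deformations vary along one convex domain. Each of them has to depend convexly on the longitudinal variables. However, they act on the liquid with opposite signs, so that together they can produce any forcing term.

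Section 2 contains the main result and some auxiliary lemmas. The proof occupies Section 3, and the consequences for minimum points and sublevel sets are derived in Section 4.

## 2 Preliminaries

### 2.1 The capillary problem and the main result

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain with outer unit normal $\nu$. We call it *uniformly convex* if it is convex and all the principal curvatures of $\partial\Omega$ are positive. We write
$$T(p)=\frac{p}{\sqrt{1+|p|^2}},\qquad Tu=T(\nabla u),\qquad \beta=\cos\gamma ,$$
and study the problem
$$
\begin{cases}
\operatorname{div}Tu=H+\kappa u&\text{in }\Omega,\\
Tu\cdot\nu=\beta&\text{on }\partial\Omega,
\end{cases}
\qquad H=\beta\,\frac{|\partial\Omega|}{|\Omega|}. \tag{1}
$$
When $\kappa=0$, the value of $H$ is forced by the divergence theorem, and we normalize solutions by $\int_\Omega u=0$. When $\kappa>0$, the choice of $H$ only fixes the reference height, and $\int_\Omega u=0$ follows by integration. Since $T$ is strictly monotone, there is at most one normalized solution.

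From now on $d=N-2\ge1$, and points are written $x=(y,z)\in\mathbb R^2\times\mathbb R^d$. Likewise $\nu=(\nu_y,\nu_z)$. The open balls of radius $r$ centred at the origin of $\mathbb R^2$ and of $\mathbb R^d$ are denoted by $D_r$ and $B_r$, respectively.

A function $\varphi\in C^\infty(\mathbb R^d)$ is called *admissible* if
$$\nabla\varphi(t)=\cot\gamma\,\frac t{|t|}\qquad\text{for }|t|\ge1 .$$
This condition places no restriction on $\varphi$ in a smaller ball.

**Theorem 1.** *Let $N\ge3$, $\gamma\in(0,\pi/2)$ and $\kappa\ge0$. For every admissible $\varphi$ and every $\eta>0$, there exist a bounded, smooth, uniformly convex domain $\Omega\subset\mathbb R^N$, a solution $u\in C^\infty(\overline\Omega)$ of (1), and numbers $R>0$ and $h\in\mathbb R$, such that $\{0\}\times B_R\subset\Omega$ and*
$$
\Big|\frac{u(y,z)}R-h-\varphi\Big(\frac zR\Big)\Big|<\eta\qquad\text{for all }(y,z)\in\overline\Omega. \tag{2}
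$$
*Moreover, $\Omega$ and $u$ are invariant under $(y,z)\mapsto(\pm y,Az)$ for every $A\in O(d)$ such that $\varphi\circ A=\varphi$.*

**Remark 1.** In Section 4 we show that each of the following occurs for a suitable $\varphi$:

1. The solution has at least any prescribed number of interior local minima.
2. A sublevel set retracts onto a copy of any prescribed smooth compact region of $\mathbb R^{N-2}$.
3. The absolute minimum is attained at two points or more if $N=3$, and along a whole $(N-3)$-dimensional sphere if $N\ge4$.

**Remark 2.** In view of [2] and [13], neither $N=2$ nor $\gamma=0$ can be allowed in these conclusions. For $\gamma=\pi/2$ the solution is constant. The range $\gamma\in(\pi/2,\pi)$ reduces to ours on replacing $u$ with $-u$, which turns minima into maxima.

### 2.2 A concave profile

Set
$$G(y)=\sqrt{1-\beta^2|y|^2},\qquad |y|<1/\beta .$$
The graph of $-G/\beta$ is the spherical cap mentioned in the Introduction. The next lemma provides the shape that will close our domains.

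**Lemma 1.** *There is a smooth increasing diffeomorphism $\theta:[0,1]\to[0,\pi/2]$ such that*
$$|y|\sin\theta(|y|)+G(y)\cos\theta(|y|)=1\qquad\text{for }|y|\le1. \tag{3}$$
*The function $g(y)=-\int_0^{|y|}\tan\theta(r)\,dr$ is smooth and concave in $D_1$. Furthermore, for some $C=C(\gamma)$,*
$$\cos\theta(r)\le C(1-r),\qquad |g(y)|\le C\log\frac1{1-|y|}. \tag{4}$$

*Proof.* Put $\sigma=\sin\gamma$ and
$$r(\theta)=\frac{\sin\theta}{1+\sigma\cos\theta},\qquad\text{so that}\qquad r'(\theta)=\frac{\sigma+\cos\theta}{(1+\sigma\cos\theta)^2}.$$
Thus $r$ is an odd diffeomorphism from $[-\pi/2,\pi/2]$ onto $[-1,1]$. Let $\theta$ be its inverse. If $|y|=r(\theta)$, then $\beta^2=1-\sigma^2$ gives
$$G(y)=\frac{\sigma+\cos\theta}{1+\sigma\cos\theta},$$
and (3) follows.

Since $\tan\theta(r)$ is smooth, odd and increasing on $(-1,1)$, the function $g$ is smooth and concave. Finally, $\theta$ is bi-Lipschitz, so $\cos\theta(r)$ lies between two positive multiples of $1-r$ on $[0,1]$. This yields (4). ∎

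### 2.3 Monotonicity and inequalities on convex sets

**Lemma 2.** *Given $M>0$, let $c_M=(1+(M+1)^2)^{-3/2}$. If $p,q\in\mathbb R^N$, $|q|\le M$ and $0<\tau\le1$, then*
$$(T(p)-T(q))\cdot(p-q)\ge c_M\big(\tau|p-q|-\tau^2\big).$$

*Proof.* We have $DT(\xi)\ge(1+|\xi|^2)^{-3/2}\,\mathrm{Id}$. Let $s=|p-q|$. Integrate along the segment from $q$ to $p$, and keep only its initial part of length $\min\{1,s\}$. This bounds the left-hand side from below by $c_M\min\{s,s^2\}$, and $\min\{s,s^2\}\ge\tau s-\tau^2$. ∎

We also need two standard inequalities with uniform constants. Let $K\subset\mathbb R^n$, $n\ge2$, be open and convex. Assume that it contains the ball of radius $1/4$ about the origin and is contained in the ball of radius $3$. If $\zeta$ is Lipschitz, with mean value $\zeta_K$, then
$$\int_{\partial K}|\zeta|\le C(n)\int_K\big(|\zeta|+|\nabla\zeta|\big), \tag{5}$$
$$\|\zeta-\zeta_K\|_{L^{n/(n-1)}(K)}\le C(n)\int_K|\nabla\zeta|. \tag{6}$$
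Inequality (5) follows from the divergence theorem applied to $|\zeta|x$, since $x\cdot\nu\ge1/4$. The constant in (6) is uniform because these sets are uniformly bi-Lipschitz images of a ball. If $\zeta$ vanishes on at least half of $K$, then $\zeta_K$ may be omitted from (6), after enlarging the constant.

### 2.4 Existence under positive gravity

We use the following classical result.

**Proposition 1.** *Let $\Omega$ be a bounded smooth domain and let $\gamma\in(0,\pi/2)$.*

1. *For every $\kappa>0$, problem (1) has a solution $u\in C^\infty(\overline\Omega)$.*
2. *If $0<\kappa\le1$ and $\sup|u|\le M$, then each norm $\|u\|_{C^j(\overline\Omega)}$ is bounded in terms of $j$, $M$, $\gamma$ and $\Omega$ only.*

Existence and the global gradient bound are due to Ural'tseva [19], Simon and Spruck [18] and Gerhardt [9]; see also [15]. The gradient bound only requires the right-hand side to be nondecreasing in $u$, and so it is uniform as $\kappa\to0$. The higher estimates follow from the theory of uniformly elliptic conormal problems [14].

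For $\kappa=0$ a solution need not exist, even on a convex domain. Its existence on our domains will be part of the proof.

## 3 Proof of the main result

Fix an admissible $\varphi$ and a number $\rho_0=\rho_0(\gamma)$ with $1<\rho_0<\min\{2,1/\beta\}$.

The construction has two small parameters. The first is $\alpha=\pi/k$, where $k$ is a large even integer. The second is $\varepsilon\in(0,\alpha)$, which is chosen after $\alpha$. We put $R=1/\varepsilon$. The letter $C$ denotes constants depending only on $N$, $\gamma$ and $\varphi$. Constants in $O_\alpha(\cdot)$ may also depend on $\alpha$.

### 3.1 An explicit approximate solution

Let
$$W=\sqrt{1+|\nabla\varphi|^2},\qquad f=\operatorname{div}T\varphi .$$
These functions and all their derivatives are bounded on $\mathbb R^d$. Also, $T\varphi(t)=\beta t/|t|$ for $|t|\ge1$. On $D_{\rho_0}\times\mathbb R^d$ we define
$$v(y,z)=\frac{\varphi(\varepsilon z)}{\varepsilon}-\frac{W(\varepsilon z)\,G(y)}\beta,\qquad Z(y,z)=\big(\beta y,\;G(y)\,(T\varphi)(\varepsilon z)\big).$$

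Consider the vector $q=(\beta Wy/G,\nabla\varphi)$, where $W$ and $\nabla\varphi$ are evaluated at $\varepsilon z$. It satisfies $|\nabla v-q|\le C\varepsilon$. Moreover $1+|q|^2=W^2/G^2$, so that $T(q)=Z$. Hence
$$|\nabla v|\le C,\qquad|Tv-Z|\le C\varepsilon,\qquad\operatorname{div}Z=2\beta+\varepsilon\,G(y)f(\varepsilon z). \tag{7}$$

We now look for a convex domain whose boundary compensates, in each section, for the last term of (7).

### 3.2 Construction of the domain

We denote by $\omega_z=\{y:(y,z)\in\Omega\}$ the sections of $\Omega$, and by $P(\omega_z)$ their perimeters.

**Proposition 2.** *If $\alpha$ is small and $\varepsilon<\varepsilon_0(\alpha)$, there is a smooth, uniformly convex domain $\Omega$, with the symmetries stated in Theorem 1, such that:*

- **(a)** *$D_{1/2}\times B_R\subset\Omega\subset D_{\rho_0}\times B_{R+L}$, where $1\le L\le C|\log\alpha|$;*
- **(b)** *$|Z\cdot\nu-\beta|\le C\alpha$ on $\partial\Omega$;*
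- **(c)** *$|\nu_z|\le\alpha\varepsilon$ on $\partial\Omega\cap\{|z|\le R\}$;*
- **(d)** *for $|z|\le R$,*
$$\Big|\beta\big(P(\omega_z)-2|\omega_z|\big)+\varepsilon f(\varepsilon z)\int_{\omega_z}G\,\Big|\le\alpha\varepsilon .$$

*Proof.* We first build a piecewise smooth domain $\Omega_0$, and then regularize it.

**Step 1. Definition of $\Omega_0$.** Let $Q$ be a regular $k$-gon circumscribed about $D_1$. Denote its outer unit normals by $n_j$ and its vertices by $\rho e_j$, where $|e_j|=1$ and $\rho=1/\cos\alpha$. Then $P(Q)=2|Q|$. Also $\rho-1$ is comparable to $\alpha^2$, so that $\rho<\rho_0$ for small $\alpha$.

Set $S=\int_QG$ and
$$b(t)=b_0(1+|t|^2),\qquad a(t)=\frac{1}{k\tan(\alpha/2)}\Big(|Q|\,b(t)+\frac{S}{2\beta}f(t)\Big).$$
Since $f$ and $D^2f$ are bounded, we can fix $b_0>0$ so large that $a$ is positive and convex. We have thus written a multiple of $f$ as a difference of convex functions:
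$$k\tan(\alpha/2)\,a-|Q|\,b=\frac S{2\beta}\,f. \tag{8}$$

With $g$ as in Lemma 1, define on $D_{\rho^2}$ the concave radial function
$$g_\alpha(y)=1+\rho^2\big(g(y/\rho^2)-g(e_1/\rho)\big).$$
By (4), we have $1\le g_\alpha\le C|\log\alpha|$ on $\overline D_\rho$. Put $L=1+g_\alpha(0)$.

Let $\Omega_0$ be the set of points $(y,z)\in Q\times\mathbb R^d$ which satisfy, for every $j$,
$$y\cdot n_j<1-\varepsilon b(\varepsilon z),\qquad y\cdot e_j<\rho\big(1-\varepsilon b(\varepsilon z)\big)-\varepsilon a(\varepsilon z), \tag{9}$$
together with
$$|z|<R+g_\alpha(y). \tag{10}$$
Each constraint defines a convex set, so $\Omega_0$ is convex. It also has the required symmetries. For small $\varepsilon$, we have $|\varepsilon z|\le2$ on $\overline\Omega_0$, and both inclusions in (a) hold for $\Omega_0$ as compact inclusions.

**Step 2. The sections.** Let $|z|<R+1$, so that (10) is automatically satisfied. Put $\lambda=1-\varepsilon b(\varepsilon z)$ and $s=\varepsilon a(\varepsilon z)$. The section $\omega^0_z$ of $\Omega_0$ is obtained from $\lambda Q$ by removing an isosceles triangle of height $s$ at each vertex. These triangles are disjoint for small $\varepsilon$. Each has two sides of length $s/\sin\alpha$ and a base of length $2s\cot\alpha$. Therefore
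$$P(\omega_z^0)=2\lambda|Q|-2ks\tan(\alpha/2),\qquad|\omega^0_z|=\lambda^2|Q|-ks^2\cot\alpha .$$
Using (8), we obtain
$$P(\omega^0_z)-2|\omega^0_z|=2\varepsilon\big(|Q|\,b-k\tan(\alpha/2)\,a\big)(\varepsilon z)+O_\alpha(\varepsilon^2)=-\frac{\varepsilon S}\beta f(\varepsilon z)+O_\alpha(\varepsilon^2).$$
Since $\int_{\omega^0_z}G=S+O_\alpha(\varepsilon)$, the left-hand side of (d), computed for $\Omega_0$, is $O_\alpha(\varepsilon^2)$.

**Step 3. The normals.** Every outer unit normal $\nu$ at a point $(y,z)\in\partial\Omega_0$ is a normalized convex combination of the normals to the active constraints. For the constraints (9), these normals have the form $(n,O_\alpha(\varepsilon^2))$, where $n$ is one of the vectors $n_j$, $e_j$. For (10), the normal is
$$\Big(\sin\theta\,\frac y{|y|},\ \cos\theta\,\frac z{|z|}\Big),\qquad\theta=\theta(|y|/\rho^2), \tag{11}$$
where the first component is read as $0$ if $y=0$.

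Suppose that only (10) is active. Then $|z|>R$, and so
$$Z\cdot\nu=\beta\big(|y|\sin\theta+G(y)\cos\theta\big).$$
Comparing this with (3) at the point $y/\rho^2$ gives $|Z\cdot\nu-\beta|\le C\alpha^2$.

Suppose instead that some constraint in (9) is active. For small $\varepsilon$, every such constraint satisfies $y\cdot n\ge1-\alpha^2$. Since $|y|\le\rho$, it follows that
$$\big||y|-1\big|\le C\alpha^2,\qquad|y-n|\le C\alpha .$$
If (10) is also active, then $\cos\theta\le C\alpha^2$ in (11), by (4). Thus all the active normals lie within $C\alpha$ of $(y,0)$, and the same is true of $\nu$. As $Z\cdot(y,0)=\beta|y|^2$, we get $|Z\cdot\nu-\beta|\le C\alpha$.

Finally, if $|z|\le R$, then (10) is inactive, and so $|\nu_z|=O_\alpha(\varepsilon^2)$.

**Step 4. Regularization.** Fix $\varepsilon$ so small that $\Omega_0$ satisfies (c) and (d) with $\alpha\varepsilon/2$ on the right-hand side. Take smooth, uniformly convex domains $\Omega_i$ converging to $\Omega_0$ in the Hausdorff distance [17, Section 3.4]. By averaging their support functions over the compact symmetry group, we may assume that they have the required symmetries.

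Property (a) holds for large $i$. If $x_i\in\partial\Omega_i$ has outer normal $\nu_i$, then every limit point of $(x_i,\nu_i)$ consists of a point of $\partial\Omega_0$ and an outer unit normal at that point. Hence (b) and (c) hold for large $i$, after doubling the constant in (b).

Lastly, $(1-\tau_i)\Omega_0\subset\Omega_i\subset(1+\tau_i)\Omega_0$ for some $\tau_i\to0$. Perimeter, area and the integral of $G$ are monotone under inclusion of planar convex sets. By the description in Step 2, these three quantities for the sections of $\Omega_i$ converge to those for $\omega_z^0$, uniformly for $|z|\le R$. This gives (d), and we take $\Omega=\Omega_i$ with $i$ large. ∎

### 3.3 Checking that $v$ is almost a solution

From now on $\Omega$ is the domain of Proposition 2, and we assume that $\varepsilon L\le1/4$. The compressed domain
$$\widetilde\Omega=\{(y,\varepsilon z):(y,z)\in\Omega\}$$
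lies between the balls of radii $1/2$ and $3$. Consequently, (5) and (6) apply to $s\widetilde\Omega$ for $1/2\le s\le1$. They also apply to the sections $\omega_z$ with $|z|<R$.

The residual of $v$ in the weak form of the zero gravity problem is
$$\Lambda(\zeta)=\beta\int_{\partial\Omega}\zeta-H\int_\Omega\zeta-\int_\Omega Tv\cdot\nabla\zeta .$$

**Proposition 3.** *For every Lipschitz function $\zeta$,*
$$|\Lambda(\zeta)|\le\delta\int_\Omega|\nabla\zeta|,\qquad\text{where }\ \delta=C\alpha|\log\alpha|^2. \tag{12}$$

*Proof.* By the choice of $H$, we have $\Lambda(1)=0$. We may therefore assume that $\int_\Omega\zeta=0$. Write $I=\int_\Omega|\nabla\zeta|$ and $m=\beta-Z\cdot\nu$. By (7) and the divergence theorem, $\Lambda(\zeta)$ differs by at most $C\varepsilon I$ from
$$\int_{\partial\Omega}m\,\zeta+\varepsilon\int_\Omega G(y)f(\varepsilon z)\,\zeta. \tag{13}$$

Let $\tilde\zeta(y,t)=\zeta(y,t/\varepsilon)$. It has mean zero, and $|\nabla\tilde\zeta|\le\varepsilon^{-1}|\nabla\zeta|$ at corresponding points. Thus (6) gives
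$$\int_{\widetilde\Omega}\big(|\tilde\zeta|+|\nabla\tilde\zeta|\big)\le C\varepsilon^{d-1}I,\qquad\text{and in particular}\qquad\varepsilon\int_\Omega|\zeta|\le CI. \tag{14}$$
We split (13) according to the size of $|z|$.

**Step 1. The region $|z|\ge R$.** Let $E=\Omega\cap\{|z|>R-1\}$. By (a), the compressed image of $E$ lies in $\widetilde\Omega\setminus s_0\widetilde\Omega$, where
$$s_0=\frac{1-\varepsilon}{1+\varepsilon L}\ge1-2\varepsilon L\ge\frac12 .$$
The gradient of the gauge function of $\widetilde\Omega$ has length at least $1/3$. The coarea formula, (5) and (14) yield
$$\int_E|\zeta|\le3\varepsilon^{-d}\int_{s_0}^1\Big(\int_{\partial(s\widetilde\Omega)}|\tilde\zeta|\Big)ds\le CLI. \tag{15}$$

Let $\Pi$ be the nearest point projection onto $\{0\}\times\overline B_{R-1}$, and consider the Lipschitz field
$$X(x)=\min\{1,(|z|-R+1)^+\}\,\big(x-\Pi(x)\big).$$
In $\Omega$ it vanishes outside $E$ and satisfies $|X|+|\operatorname{div}X|\le CL$.

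By (a), the open ball of radius $1/2$ about $\Pi(x)$ lies in $\Omega$. By convexity, $(x-\Pi(x))\cdot\nu\ge1/2$ on $\partial\Omega$. Applying the divergence theorem to $|\zeta|X$ and using (15), we find
$$\int_{\partial\Omega\cap\{|z|\ge R\}}|\zeta|\le CL^2I .$$
By (b) and (15), the contribution of this region to (13) is at most $C\alpha L^2I$ in absolute value.

**Step 2. The region $|z|<R$.** Here the surface measure on $\partial\Omega$ is $|\nu_y|^{-1}\,d\mathcal H^1\,dz$, and $n=\nu_y/|\nu_y|$ is the outer normal of $\omega_z$. By (c),
$$\Big|\frac m{|\nu_y|}-\beta(1-y\cdot n)\Big|\le C\alpha\varepsilon .$$
Moreover, $\int_{\partial\omega_z}(1-y\cdot n)=P(\omega_z)-2|\omega_z|$. It follows from (d) that
$$\mu(z):=\int_{\partial\omega_z}\frac m{|\nu_y|}+\varepsilon f(\varepsilon z)\int_{\omega_z}G\qquad\text{satisfies}\qquad|\mu(z)|\le C\alpha\varepsilon .$$

Let $\bar\zeta(z)$ be the mean value of $\zeta(\cdot,z)$ on $\omega_z$. The contribution of this section to (13) is
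$$\mu(z)\bar\zeta(z)+\int_{\partial\omega_z}\frac m{|\nu_y|}\,(\zeta-\bar\zeta)+\varepsilon f(\varepsilon z)\int_{\omega_z}G\,(\zeta-\bar\zeta).$$
By (b), (5) and (6), its absolute value is at most
$$C\alpha\varepsilon\int_{\omega_z}|\zeta|+C\alpha\int_{\omega_z}|\nabla_y\zeta| .$$
Integrating in $z$ and using (14), we obtain the bound $C\alpha I$. Since $L\le C|\log\alpha|$, the two steps prove (12). ∎

### 3.4 A priori estimates

**Proposition 4.** *If $\alpha$ is small and $\varepsilon<\varepsilon_0(\alpha)$, there is $\kappa_0\in(0,1]$, depending on $\Omega$ and $v$, with the following property. For $0<\kappa\le\kappa_0$, the solution $u_\kappa$ of (1) satisfies*
$$\operatorname*{osc}_{\overline\Omega}\big(\varepsilon u_\kappa(y,z)-\varphi(\varepsilon z)\big)\le C\alpha|\log\alpha|^2. \tag{16}$$

*Proof.* We use Stampacchia's truncation method. Subtract a constant from $v$ so that $\int_\Omega v=0$, and set $w=u_\kappa-v$. Then $\int_\Omega w=0$.

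By the Poincaré inequality in $\Omega$, we can choose $\kappa_0$ such that
$$\kappa_0\Big|\int_\Omega v\zeta\Big|\le\delta\int_\Omega|\nabla\zeta|$$
for all Lipschitz $\zeta$. The weak form of (1), together with (12), then gives
$$\int_\Omega(Tu_\kappa-Tv)\cdot\nabla\zeta+\kappa\int_\Omega w\zeta=\Lambda(\zeta)-\kappa\int_\Omega v\zeta\le2\delta\int_\Omega|\nabla\zeta|. \tag{17}$$

Take $\zeta=(w-l)^+$, where $l\in\mathbb R$. The second term on the left is nonnegative, because
$$\int_\Omega w\zeta=\int_\Omega w\,\big((w-l)^+-(-l)^+\big)\ge0 .$$
Let $M$ be the bound for $|\nabla v|$ in (7), and put $\tau=4\delta/c_M$. For small $\alpha$ we have $\tau\le1$. Lemma 2 and (17) imply
$$\int_{\{w>l\}}|\nabla w|\le2\tau\,|\{w>l\}| .$$

On $\widetilde\Omega$, define $\tilde w(y,t)=\varepsilon w(y,t/\varepsilon)$. Then $|\nabla\tilde w|\le|\nabla w|$ at corresponding points. Hence, for every $l$,
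$$\int_{\{\tilde w>l\}}|\nabla\tilde w|\le2\tau\,|\{\tilde w>l\}|. \tag{18}$$

Let $l_0$ be a median of $\tilde w$, and set $F(l)=\int_{\widetilde\Omega}(\tilde w-l)^+$. For $l\ge l_0$, the function $(\tilde w-l)^+$ vanishes on at least half of $\widetilde\Omega$. Hölder's inequality, (6) and (18) give
$$F(l)\le C\tau\,|\{\tilde w>l\}|^{1+1/N}.$$
In particular, $F(l_0)\le C\tau$. Since $F'(l)=-|\{\tilde w>l\}|$ almost everywhere, we also obtain
$$\big(F^{1/(N+1)}\big)'\le-\frac{(C\tau)^{-N/(N+1)}}{N+1}\qquad\text{a.e. in }(l_0,\max\tilde w).$$
Integrating this inequality shows that $\max\tilde w-l_0\le C\tau$.

The test functions $\zeta=-(l-w)^+$ give $l_0-\min\tilde w\le C\tau$ in the same way. Thus $\operatorname{osc}(\varepsilon w)\le C\delta$. Finally, $\operatorname{osc}(\varepsilon v-\varphi(\varepsilon z))\le C\varepsilon$ by the definition of $v$, and (16) follows. ∎

### 3.5 Passing to the limit and rescaling

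Fix $\alpha$ so small that the preceding results apply and the right-hand side of (16) is less than $\eta$. Then fix $\varepsilon$, $\Omega$ and $\kappa_0$.

*Zero gravity.* The functions $u_\kappa$ have mean zero. By (16), they are uniformly bounded for $0<\kappa\le\kappa_0$. By Proposition 1, they converge in $C^\infty(\overline\Omega)$ along a sequence $\kappa\to0$. The limit solves (1) with $\kappa=0$ and satisfies (16). This gives (2) with $R=1/\varepsilon$.

*Positive gravity.* Given any $\kappa>0$, put $\lambda=\sqrt{\kappa_0/\kappa}$ and $u(x)=\lambda u_{\kappa_0}(x/\lambda)$. Then
$$\operatorname{div}Tu=\frac H\lambda+\kappa u\qquad\text{in }\lambda\Omega,$$
and the contact angle is unchanged. So $u$ solves (1) on $\lambda\Omega$, and (2) holds with $R=\lambda/\varepsilon$.

In both cases, the solution inherits the symmetries of the domain by uniqueness. This completes the proof of Theorem 1. ∎

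## 4 Properties of the solutions

Throughout this section, $N\ge3$, $\gamma\in(0,\pi/2)$ and $\kappa\ge0$ are arbitrary.

### 4.1 Topology of the sublevel sets

**Corollary 1.** *Let $K\subset\mathbb R^{N-2}$ be the closure of a bounded smooth open set, not necessarily connected. There are a smooth, uniformly convex domain $\Omega$, a solution $u$ of (1) and a level $l$ such that the set $\Sigma=\{x\in\overline\Omega:u(x)<l\}$ retracts onto a similar copy of $K$. In particular, each homology group of $K$ is a direct summand of the corresponding group of $\Sigma$.*

*Proof.* After scaling, we may assume that $K\subset B_{1/2}$. Choose an open neighbourhood $U\subset B_{3/4}$ of $K$ and a retraction $r:U\to K$. Take an admissible $\varphi$ with $\varphi=0$ on $K$ and $\varphi\ge1$ outside $U$.

Apply Theorem 1 with $\eta=1/4$, and set $l=R(h+1/2)$. By (2),
$$\{0\}\times RK\subset\Sigma\subset\mathbb R^2\times RU .$$
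Hence $(y,z)\mapsto(0,R\,r(z/R))$ retracts $\Sigma$ onto $\{0\}\times RK$. ∎

### 4.2 Arbitrarily many local minima

**Corollary 2.** *For every $j\in\mathbb N$ there is a smooth, uniformly convex domain on which the solution of (1) has at least $j$ interior local minimum points. They lie in different components of one sublevel set.*

*Proof.* Apply Corollary 1 to a union of $j$ disjoint closed balls. Then $\Sigma$ has at least $j$ components. Each of them is open in $\overline\Omega$ and closed in $\Sigma$.

The minimum of $u$ over the closure of a component is less than $l$, so it is attained in the component itself. The point where it is attained is therefore a local minimum point of $u$ in $\overline\Omega$. It cannot lie on $\partial\Omega$, because the boundary condition gives $\partial_\nu u>0$. ∎

### 4.3 Non-uniqueness of the lowest point

**Corollary 3.** *There is a smooth, uniformly convex, centrally symmetric domain on which the solution of (1) does not attain its absolute minimum at the centre. The set of absolute minimum points contains a sphere of dimension $N-3$, which is a pair of points when $N=3$.*

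*Proof.* Choose a radial admissible $\varphi$ with $\varphi(0)=1$ and $\varphi=0$ on $\partial B_{1/2}$. Apply Theorem 1 with $\eta=1/4$. By (2),
$$u(0,z)<R(h+1/4)\quad\text{if }|z|=R/2,\qquad u(y,0)>R(h+3/4)\quad\text{if }(y,0)\in\overline\Omega .$$
Thus every absolute minimum point $(y_0,z_0)$ has $z_0\ne0$. By symmetry, all the points $(y_0,Az_0)$ with $A\in O(d)$ are absolute minimum points as well. ∎

## 5 Conclusions

For contact angles in $(0,\pi/2)$, convexity of the cross section forces a single minimum point in the plane, but in no higher dimension. This is so with or without gravity, and it is not remedied by smoothness, uniform convexity or central symmetry of the domain. The reason is that a planar section admits two inward deformations with opposite effects on its ratio of perimeter to area.

Our approximation is in the uniform norm, and we do not claim that the minima obtained are nondegenerate. The argument also does not settle the corresponding question for constant mean curvature graphs with zero Dirichlet data. Those solutions depend monotonically on the domain, so the two deformations would act with the same sign.
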